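\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Sharp Conditions for Data-Driven Linearization\\ near Stable Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Haller and Kasz\'as interpreted Dynamic Mode Decomposition (DMD) as an approximation of the linearized dynamics on a slow spectral submanifold (SSM), computed after fast transients have decayed. The constant in their error bound depends on the conditioning of the data, which can deteriorate exponentially during that decay. Here we determine when the approximation converges. Let the system and its observables be of class $C^{k,\alpha}$, and let $\sigma$ be the ratio of the fastest to the slowest decay rate in the SSM. If $\sigma<k+\alpha$, then extended DMD of degree $k$, which is DMD itself for $k=1$, recovers the linearized dynamics from almost every sufficiently large finite set of trajectories, at an explicit exponential rate. This holds in any Banach space, without invertibility or nonresonance assumptions. Both the threshold and the rate are optimal among all algorithms: no method converges for all such systems if $\sigma\ge k+\alpha$, and none has a better exponential rate if $\sigma<k+\alpha$. For smooth systems with $\sigma>2$, we show that DMD itself misses the linearized spectrum for generic observables. We also prove that data-driven linearization (DDL) with bounded coefficients attains the optimal rate.

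\section{Introduction}

Dynamic Mode Decomposition \cite{schmid} fits a linear map to observations of a dynamical system. Near a stable stationary state, its eigenvalues are routinely read as the slowest eigenvalues of the linearization. This paper asks when that reading is correct.

We consider a map
\begin{equation}\label{eq:system}
x_{t+1}=f(x_t),\qquad f(0)=0,\qquad A=Df(0),
\end{equation}
near the origin of a real Banach space $\cB$. It may be the time-$\Delta t$ map of an ordinary, partial or delay differential equation, or the Poincar\'e map of a periodic orbit. The system is seen through an observable $\phi$ with values in $\R^d$ and $\phi(0)=0$. Initial conditions $x^1,\dots,x^m$ then produce the data
\[
y^j_t=\phi(f^t(x^j)),\qquad j=1,\dots,m,\quad t=0,1,2,\dots
\]
We discard the first $t$ samples of each trajectory as transients and use the next $w\ge1$ snapshot pairs, with $m$ and $w$ fixed. The DMD matrix is
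\begin{equation}\label{eq:dmd}
\cD_t=\Phi_{t+1}\Phi_t^\dagger,\qquad \Phi_t=\big[y^j_{t+s}\big]_{1\le j\le m,\ 0\le s<w}\in\R^{d\times mw},
\end{equation}
where $\dagger$ denotes the pseudo-inverse.

Extended DMD (EDMD, \cite{williams}) applies the same formula to functions of the observables. Let $\psi(y)$ list the $N=\binom{d+k}{k}-1$ monomials of degrees $1,\dots,k$ in $y\in\R^d$, starting with $y_1,\dots,y_d$. We set
\begin{equation}\label{eq:edmd}
\cE_t=\Psi_{t+1}\Psi_t^\dagger,\qquad \Psi_t=\big[\psi(y^j_{t+s})\big]_{1\le j\le m,\ 0\le s<w},
\end{equation}
and write $B_t$ for the upper left $d\times d$ block of $\cE_t$. Thus $B_t$ is the linear part of the least-squares polynomial model for the observables. For $k=1$ we have $B_t=\cE_t=\cD_t$. We study these matrices as $t\to\infty$.

\section{Earlier justifications of DMD methods}\label{sec:prior}

DMD was first explained through the Koopman operator \cite{rowley,williams}. Convergence theorems in that framework concern many samples drawn from a fixed measure or from an ergodic attractor \cite{korda,arbabi}. They do not cover finitely many trajectories collapsing onto a fixed point.

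That situation is the subject of Haller and Kasz\'as \cite{HK}. Let $E$ be the $d$-dimensional slow spectral subspace of $A$, let $F$ be its fast complement, and let $P_E,P_F$ be the associated projections. If $L=D\phi(0)|_E$ is invertible, then the linear part of the dynamics on any SSM tangent to $E$, written in the observables, is
\begin{equation}\label{eq:M}
M=LA_EL^{-1},\qquad A_E=A|_E .
\end{equation}
Theorems 1 and 2 of \cite{HK} concern finite-dimensional $C^2$ systems. They state that the DMD matrix is $M+O(|P_EX|^\beta)$, provided that the data matrix has rank $d$ and that the underlying states $X$ and their images $\hat X$ satisfy
\begin{equation}\label{eq:HK}
|P_FX|,\ |P_F\hat X|\le|P_EX|^{1+\beta}.
\end{equation}
Theorem 3 of \cite{HK} extends this to Banach spaces when $A$ is invertible and its whole spectrum lies in a sufficiently thin annulus. As noted there, this requirement fails for important classes of partial and delay differential equations.

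The constant in this estimate cannot be uniform in the data. The proof in \cite{HK} treats an inverse Gram matrix as being of order $|P_EX|^{-2}$, which requires a bounded condition number. When the modes in $E$ decay at different rates, however, waiting for transients to decay makes the data exponentially ill-conditioned. Section \ref{sec:ex1} gives data that satisfy all hypotheses of \cite{HK}, tend to the fixed point, and have a constant nonzero DMD error.

Other methods recover the linearization from different information. Analytic EDMD \cite{MM} and JetEDMD \cite{IHIK,Ish} approximate Taylor coefficients of fully observed analytic maps from increasingly rich samples. Reading off a leading block of a larger EDMD matrix, as in \eqref{eq:edmd}, is an idea of \cite{IHIK,Ish}. In \cite{Xin}, the initial states are chosen by the experimenter, and in \cite{Her}, the nonlinear terms are known and subtracted.

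Two further lines of work are close to our arguments. Kvalheim and Revzen \cite{KR} proved the existence and uniqueness of $C^{k,\alpha}$ linearizing factors under nonresonance and the same inequality $\sigma<k+\alpha$ that appears below. Buza \cite{Buza} constructed invariant foliations and Koopman eigenfunctions for semiflows on Banach spaces. Our Lemma \ref{lem:model} is a variant of these results, which we prove in the form we need. Second, Prony-type methods are known to extract the dominant terms from sums of exponentials (see, e.g., \cite{SB}), and late-time DMD has been used numerically to find Koopman expansions around equilibria \cite{PK}. Part (i) of our Theorem \ref{thm:dmd} is a result of this type.

Our main contributions are a convergence theorem for almost all transient data (Theorem \ref{thm:main}), matching lower bounds for arbitrary algorithms (Theorem \ref{thm:opt}), and the generic failure of DMD for $\sigma>2$ (Theorem \ref{thm:dmd}(ii)).

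\section{A sharp justification for DMD and EDMD}

Two effects compete as $t$ grows. A polynomial model for the observables becomes more accurate, because fast modes and high-order terms die out. At the same time, the data become thinner in the direction of the fastest mode of $E$. The linearization can be recovered when the model error shrinks faster than this thickness.

\subsection{An error bound for a single data set}

We first record an elementary form of the estimate of \cite{HK} in which the dependence on the data is explicit. For a list of states $X=(x^1,\dots,x^m)$, we write $|X|^2=\sum_j|x^j|^2$. Matrices carry the Frobenius norm.

\begin{prop}\label{prop:finite}
Let $f,\phi\in C^{1,\alpha}$ with $0<\alpha\le1$. Let $\cB=E\oplus F$ be any splitting into closed $A$-invariant subspaces for which $L=D\phi(0)|_E$ is invertible. There is a constant $C$ such that, whenever $|X|$ is small and $\Phi=\phi(X)$ has rank $d$, the matrix $\cD=\phi(f(X))\Phi^\dagger$ satisfies
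\[
|\cD-M|\le C\,|\Phi^\dagger|\,\big(|P_FX|+|X|^{1+\alpha}\big).
\]
In particular, under \eqref{eq:HK} with $\beta>0$, the error is at most $C\,|\Phi|\,|\Phi^\dagger|\,|P_EX|^{\min(\alpha,\beta)}$.
\end{prop}

\begin{proof}
The linear map $D\phi(0)A-MD\phi(0)$ vanishes on $E$, so $\phi(f(x))-M\phi(x)=O(|P_Fx|+|x|^{1+\alpha})$. Since $\Phi\Phi^\dagger=I$, we have $\cD-M=(\phi(f(X))-M\Phi)\Phi^\dagger$. For the last claim, note that \eqref{eq:HK} gives $|\Phi|\ge c|P_EX|$ for small $|X|$.
\end{proof}

This bound needs no hyperbolicity or invertibility of $A$. It does not say, however, whether the error is small for data that the system actually produces.

\subsection{Convergence for almost all trajectory data}

Fix an integer $k\ge1$ and $\alpha\in(0,1]$, and put $r=k+\alpha$. Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $A_E$, listed with multiplicity and by decreasing modulus. We use multi-indices $a\in\mathbb N_0^d$, with $\mu^a=\mu_1^{a_1}\cdots\mu_d^{a_d}$, and define
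\[
\rho_1=|\mu_1|,\quad\rho_d=|\mu_d|,\quad\rho_F=\rho(A|_F),\quad
\sigma=\frac{\log\rho_d}{\log\rho_1},\quad
\theta=\max(\rho_F,\rho_1^r),\quad
S=\{a\ne0:|\mu^a|>\theta\}.
\]
Here $\rho(\cdot)$ is the spectral radius, and $\rho_F=0$ if $F=\{0\}$. Every $a\in S$ has $|a|\le k$.

We call a subset of $\cB^m$ \emph{negligible} if it meets every translate of $E^m$ in a Lebesgue null set. The phrase \emph{almost all} refers to this notion. In finite dimensions, negligible Borel sets have measure zero.

\begin{thm}[\textbf{Convergence of DMD and EDMD near a stable fixed point}]\label{thm:main}
Assume that
\begin{description}
\item[(A1)] $\cB=E\oplus F$ with closed $A$-invariant subspaces, $\dim E=d$, and $\rho_F<\rho_d\le\rho_1<1$.
\item[(A2)] $f,\phi\in C^{k,\alpha}$ near the origin, and $\sigma<r$, i.e., $\rho_1^r<\rho_d$.
\item[(A3)] $L=D\phi(0)|_E$ is invertible.
\item[(A4)] Either $m\ge N$, or $mw\ge N$ and the products $\mu^a$, $1\le|a|\le k^2$, are pairwise distinct.
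\end{description}
Then there is a neighborhood $U$ of the origin such that, for almost all $(x^1,\dots,x^m)\in U^m$, the matrix $\Psi_t$ has rank $N$ for all large $t$, and the following hold:

(i) The linear block of the EDMD matrix converges to the linearized slow dynamics, with
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}|B_t-M|^{1/t}\le\frac{\max(\rho_F,\rho_1^r)}{\rho_d}<1 .
\end{equation}

(ii) Counted with multiplicity, $|S|$ of the eigenvalues of $\cE_t$ converge exponentially to the numbers $\mu^a$, $a\in S$. These numbers include $\mu_1,\dots,\mu_d$.

If $f$ is linear, then $U$ can be taken to be any ball, in a norm for which $\|A\|<1$, on which $\phi$ is $C^{k,\alpha}$.
\end{thm}

\begin{proof}
Up to an error that decays essentially like $\theta^t$, the data are generated by a polynomial map $R$ on $E$ whose iterates all have degree at most $k$. Pulling the EDMD dictionary back by $R^t$ gives a sequence of polynomial spaces of bounded degree. A Remez inequality and the Borel--Cantelli lemma show that almost every finite data set controls all these spaces, with a loss that is only polynomial in $t$. Consequently, a least-squares residual of size $\theta^t$ changes the linear coefficients by essentially at most $(\theta/\rho_d)^t$. The complete argument is in Appendices \ref{app:model} and \ref{app:main}.
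\end{proof}

\begin{rem}
No condition such as \eqref{eq:HK} is imposed on the data. The count $mw\ge N$ is the smallest for which $\Psi_t$ can have full rank. The second alternative in (A4) covers a single trajectory, while the first permits arbitrary resonances and Jordan blocks. For a $C^\infty$ system, (A2) holds for every $k\ge\lfloor\sigma\rfloor$ with $\alpha=1$, so no spectrum satisfying (A1) is excluded.
\end{rem}

\begin{rem}
Consider an ODE with eigenvalues $\lambda_i$, so that $\mu_i=e^{\lambda_i\Delta t}$. Under the smoothness assumption $f,\phi\in C^2$ of \cite{HK}, Theorem \ref{thm:main} shows that DMD converges whenever
\[
\operatorname{Re}\lambda_d>2\operatorname{Re}\lambda_1 .
\]
Its error decays at least at the exponential rate $\min(|\operatorname{Re}\lambda_{d+1}|,2|\operatorname{Re}\lambda_1|)-|\operatorname{Re}\lambda_d|$. Flow maps pull null sets back to null sets, so $U$ may be replaced by the whole domain of attraction.
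\end{rem}

\subsection{Optimality among all algorithms}

An \emph{estimator} is any sequence of Borel maps $\cR_T$ that assign a $d\times d$ matrix to the complete record $(y^j_t)_{j\le m,\,0\le t\le T}$. The matrix $B_t$ is an estimator with $T=t+w$.

Let $A_0$ be a real $d\times d$ matrix, diagonalizable over $\mathbb C$, whose eigenvalues have largest modulus $\rho_1<1$ and smallest modulus $\rho_d>0$. Let $A_\tau$ be obtained from $A_0$ by multiplying the eigenvalues of modulus $\rho_d$ by $e^\tau$, keeping all eigenvectors.

\begin{thm}[\textbf{Optimality of the threshold and of the rate}]\label{thm:opt}
Fix any number $m$ of trajectories and any estimator.

(i) Suppose that $\sigma\ge r$, and let $\tau<0$. There exist $A\in\{A_0,A_\tau\}$ and $\phi\in C^{k,\alpha}(\R^d,\R^d)$ with $D\phi(0)=I$ such that, for the system $x\mapsto Ax$,
\[
\det\cR_T\not\to\det M
\]
on a set of initial conditions of positive measure.

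(ii) Suppose that $\sigma<r$. Let $0\le\rho_F<\rho_d$, $\tau_0>0$, and $0<\eta<\max(\rho_F,\rho_1^r)/\rho_d$. There exist a linear system and an observable satisfying (A1)--(A3), with $\rho(A|_F)=\rho_F$ and $M=A_\tau$ for some $\tau\in[0,\tau_0]$, such that
\[
\limsup_{T\to\infty}|\cR_T-M|^{1/T}>\eta
\]
on a non-negligible set of initial conditions. If $\rho_F\le\rho_1^r$, the system can be chosen finite-dimensional.
\end{thm}

\begin{proof}
Along finitely many trajectories, a $C^{k,\alpha}$ observable can add any prescribed signal of size $\rho_1^{rt}$. If $\sigma\ge r$, such a signal can imitate the fastest mode of $E$. If $\sigma<r$, it acts as noise that limits the accuracy of every estimator. Appendix \ref{app:opt} gives the complete proof.
\end{proof}

Hence the linearization can be recovered throughout the class $C^{k,\alpha}$ \emph{if and only if} $\sigma<k+\alpha$. In particular, for $C^2$ systems with $\sigma>2$, no method can guarantee its recovery from finitely many trajectories. If $A_0$ is the flow map of a linear ODE, then so is $A_\tau$, and hence this obstruction is also present in continuous time.

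\subsection{DMD beyond its threshold}

Additional smoothness allows EDMD to pass the threshold $\sigma=2$. It does not help DMD. Let $\nu_1,\dots,\nu_n$, with $n=|S|\ge d$, be the numbers $\mu^a$, $a\in S$, ordered by decreasing modulus, and set $\nu_{n+1}=\theta$. We say that a property holds for \emph{generic} $\phi$ if it holds whenever a certain nonzero polynomial function of the $k$-jet of $\phi$ at the origin does not vanish.

\begin{thm}[\textbf{The late-time behavior of DMD}]\label{thm:dmd}
Assume (A1) and (A2) for some $k$ and $\alpha$, as is always possible for $C^\infty$ systems satisfying (A1). Let $w=1$ and $m\ge d$. For generic $\phi$ and almost all initial conditions near the origin, the DMD matrix \eqref{eq:dmd} has the following properties:

(i) If $|\nu_d|>|\nu_{d+1}|$, then $\cD_t$ converges to a matrix $\cD_\infty$ with eigenvalues $\nu_1,\dots,\nu_d$, and
\[
\limsup_{t\to\infty}|\cD_t-\cD_\infty|^{1/t}\le|\nu_{d+1}/\nu_d| .
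\]

(ii) If $\sigma>2$, then $\det\cD_t\not\to\det M$. Thus neither $\cD_t$ nor its spectrum converges to that of the linearized slow dynamics.
\end{thm}

\begin{proof}
The $\nu_i$ are the leading eigenvalues of the Koopman operator on functions vanishing at the origin, and late-time DMD performs subspace iteration with this operator. For $\sigma>2$, the product $\mu_1^2$ dominates $\mu_d$. A comparison of volume decay rates then gives (ii), even without a gap between $|\nu_d|$ and $|\nu_{d+1}|$. Details are in Appendix \ref{app:dmd}.
\end{proof}

\section{Convergence of data-driven linearization}

The DDL algorithm of \cite{HK} looks for a matrix $B$ and polynomial maps $\gamma,\kappa$ of $\R^d$ that minimize
\begin{equation}\label{eq:ddl}
\sum_{j,s}\big|\gamma(y^j_{t+s+1})-B\gamma(y^j_{t+s})\big|^2+\omega\sum_{j,s}\big|\kappa(\gamma(y^j_{t+s}))-y^j_{t+s}\big|^2,\qquad\omega\ge0 .
\end{equation}
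Both maps are required to be the identity plus terms of degrees $2,\dots,k$. Theorem 4 of \cite{HK} provides a linearizing transformation, but it does not address the minimizers of \eqref{eq:ddl}.

\begin{thm}[\textbf{Convergence of DDL}]\label{thm:ddl}
Assume (A1)--(A4), and assume that $\mu_i\ne\mu^a$ for $1\le i\le d$ and $2\le|a|\le k$. Restrict the coefficients of $\gamma$ and $\kappa$ to $[-\Lambda,\Lambda]$, where $\Lambda$ is a sufficiently large constant. Then, for almost all initial conditions in $U^m$, the matrices $B$ of any sequence of minimizers of \eqref{eq:ddl} converge to $M$ at the rate \eqref{eq:rate}.
\end{thm}

\begin{proof}
The Taylor polynomial of the formal linearization has small cost, and hence so does every minimizer. The inequality behind Theorem \ref{thm:main} converts this into a bound on $B-M$. See Appendix \ref{app:ddl}.
\end{proof}

Only resonances within $E$ are excluded here, and $A$ need not be invertible.

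\section{Examples}

\subsection{A linear system with a nonlinear observable}\label{sec:ex1}

Let $\Delta t=1$, $w=1$, and
\[
\dot x_1=-x_1,\qquad\dot x_2=-\tfrac52x_2,\qquad\dot x_3=-\tfrac{11}4x_3,\qquad\phi(x)=(x_1,\ x_2+x_1^2).
\]
The system is analytic and nonresonant, with $\sigma=5/2$ and $M=\operatorname{diag}(e^{-1},e^{-5/2})$. The initial conditions $(1,0,0)$ and $(2,0,0)$ give
\[
\Phi_t=\begin{pmatrix}e^{-t}&2e^{-t}\\e^{-2t}&4e^{-2t}\end{pmatrix},\qquad
\cD_t=\begin{pmatrix}e^{-1}&0\\0&e^{-2}\end{pmatrix}\quad\text{for all }t .
\]
These data have rank two, lie exactly on the SSM, and tend to the origin, yet the error does not decrease. For almost all other pairs of initial conditions, \eqref{eq:HK} holds at late times, and the proof of Theorem \ref{thm:dmd}(i) shows that $\cD_t$ tends to the same incorrect matrix. By Theorem \ref{thm:main}, quadratic EDMD recovers $M$ from almost every set of five trajectories.

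\subsection{Attainment of the rate by DMD}

Let $f(x_1,x_2)=(\mu x_1,\mu'x_2)$ with $0<\mu'<\mu<1$, and let $\phi=x_1+x_2+x_1^2$. For $d=m=w=1$,
\[
\cD_t-\mu=\frac{(\mu'-\mu)\mu'^{\,t}x_2+(\mu^2-\mu)\mu^{2t}x_1^2}{\mu^tx_1+\mu'^{\,t}x_2+\mu^{2t}x_1^2}.
\]
Hence $|\cD_t-\mu|^{1/t}\to\max(\mu',\mu^2)/\mu$ for almost all initial conditions. For DMD, both terms in \eqref{eq:rate} are therefore needed already for analytic planar systems.

\subsection{A reaction--diffusion equation}

Consider $u_t=u_{zz}+u^2$ on $(0,\pi)$ with Dirichlet conditions. Its time-one map is smooth near the origin of $H^1_0$ (see \cite{Henry}). The linearization is compact, with eigenvalues $e^{-j^2}$, so Theorem 3 of \cite{HK} does not apply.

Take $\phi=(u(z_1),u(z_2))$ at two distinct interior points. Then (A3) holds, because $\sin2z/\sin z$ is injective on $(0,\pi)$. Here $\sigma=4$, and there is a resonance $\mu_2=\mu_1^4$. Theorem \ref{thm:main} with $k=4$, $\alpha=1$ and $m\ge14$ gives $|B_t-M|=O(e^{-(1-\epsilon)t})$ for every $\epsilon>0$. In contrast, Theorem \ref{thm:dmd} shows that DMD on two generic observables returns the exponents $-1,-2$ instead of $-1,-4$.

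\section{Conclusions}

Whether transient data determine the linearized slow dynamics is decided by a comparison of smoothness with spectral spread. In the class $C^{k,\alpha}$, recovery is possible exactly when $\sigma<k+\alpha$. EDMD of degree $k$ then achieves the best exponential rate, as does DDL with bounded coefficients in the nonresonant case. DMD is the case $k=1$: it converges for $\sigma<2$, and it fails for generic smooth observables when $\sigma>2$.

These results concern exact data. We have not treated measurement noise, which limits how long one can usefully wait. The borderline case $\sigma=2$ is settled for the class $C^{1,1}$, but Theorem \ref{thm:dmd}(ii) does not cover it for smoother systems. Finally, Theorem \ref{thm:ddl} concerns global minimizers, not the iteration used to find them.

\appendix

\section{A polynomial model for the observed dynamics}\label{app:model}

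In Appendices \ref{app:model}, \ref{app:main}, \ref{app:dmd} and \ref{app:ddl}, the numbers $\vartheta$ and $\varrho$ are arbitrary subject to
\[
\theta<\vartheta<\varrho<\rho_d,
\]
and $\epsilon>0$ is arbitrarily small. Constants $C,c>0$ may depend on these numbers and on the initial conditions, but not on $t$.

\begin{lem}\label{lem:model}
Assume (A1) and (A2). There are a ball $U$ with $f(U)\subset U$, a $C^1$ map $\xi\colon U\to E$, and polynomial maps $R\colon E\to E$ and $g\colon E\to\R^d$, all three vanishing at the origin, with the following properties:
\begin{description}
\item[(a)] $\xi\circ f=R\circ\xi$, and $D\xi(0)=P_E$, $DR(0)=A_E$, $Dg(0)=L$.
\item[(b)] $R$ is invertible, and $R^t$ is a polynomial of degree at most $k$ for every $t\in\mathbb Z$. As $t\to+\infty$, the coefficients of $R^t$ are $O((\rho_1+\epsilon)^t)$ and those of $R^{-t}$ are $O(\varrho^{-t})$. If $k=1$, or if the $\mu^a$, $a\in S$, are distinct, then $R=A_E$.
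\item[(c)] There is a vector $v$ of $n=|S|$ linearly independent real polynomials on $E$, of degree at most $k$ and vanishing at the origin, such that $v\circ R=Jv$ and $g=Wv$. The matrix $J$ has the eigenvalues $\mu^a$, $a\in S$. Neither $v$ nor $J$ depends on $\phi$, and $W\in\R^{d\times n}$ is a surjective linear function of the $k$-jet of $\phi$.
\item[(d)] $\phi(f^t(x))=g(R^t\xi(x))+O(\vartheta^t)$ for $x\in U$.
\item[(e)] The preimage of a Lebesgue null subset of $E^m$ under $(x^j)_j\mapsto(\xi(x^j))_j$ is negligible.
\end{description}
\end{lem}

\begin{proof}
Choose an equivalent norm with $\|A\|<1$, and a ball $U$ on which $\sup\|Df\|<1$ and on which $f$ and $\phi$ are $C^{k,\alpha}$. Then $Df(f^t(x))\to A$ uniformly on $U$. Using a norm in which $\|A\|<\rho_1+\epsilon$, we obtain
\begin{equation}\label{eq:decay}
\|Df^t(x)\|\le C(\rho_1+\epsilon)^t,\qquad|f^t(x)|\le C(\rho_1+\epsilon)^t|x|,\qquad x\in U .
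\end{equation}

\emph{Step 1: The Koopman operator.} Let $\cX$ consist of the complex-valued functions $p+e$ on $U$ such that $p$ is a continuous polynomial of degree at most $k$, $e$ is $C^1$, $p(0)=e(0)=0$, and
\[
\|e\|_r=\sup_{x\ne0}|x|^{1-r}\|De(x)\|<\infty .
\]
The decomposition is unique because $r>k$. With the norm $\|p\|+\|e\|_r$, the space $\cX$ is a Banach space. It is closed under products, because $r\le k+1$. By Taylor's formula, it contains the components of $\phi$, and $Kh=h\circ f$ is a bounded operator on it.

For $1\le i\le k+1$, let $\cX_i$ be the closed subspace on which $p$ has no terms of degree below $i$. These subspaces are $K$-invariant. By \eqref{eq:decay}, $\|K^te\|_r\le C(\rho_1+\epsilon)^{rt}\|e\|_r$, so $K$ has spectral radius at most $\rho_1^r$ on $\cX_{k+1}$.

For $i\le k$, the operator $K$ acts on $\cX_i/\cX_{i+1}$ as $p\mapsto p\circ A$ on homogeneous polynomials of degree $i$. This space is the direct sum of two invariant subspaces. The first consists of the polynomials in $P_Ex$. It is finite-dimensional and carries the eigenvalues $\mu^a$, $|a|=i$. The second consists of the polynomials vanishing on $E$. These satisfy $|p(x)|\le C\|p\|\,|x|^{i-1}|P_Fx|$, so the spectral radius on this subspace is at most $\rho_F$.

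Thus $K$ is block triangular, and the spectra of its diagonal blocks meet $\{|z|>\theta\}$ only in the points $\mu^a$, $a\in S$. The Riesz projection $\Pi_\nu$ of $K$ at such a point $\nu$ preserves the filtration and induces the Riesz projections of the blocks. Its rank is the sum of their ranks, namely $\#\{a:\mu^a=\nu\}$. Put $\Pi=\sum_\nu\Pi_\nu$ and $\cV=\Pi\cX$. Then
\begin{equation}\label{eq:split}
\dim\cV=n,\qquad\rho(K|_{\ker\Pi})\le\theta,\qquad\cX_{k+1}\subset\ker\Pi,\qquad D(\Pi h)(0)=Dh(0)P_E .
\end{equation}

\emph{Step 2: A basis of $\cV$.} Let $e_1,\dots,e_d$ be a basis of the complexification of $E$, closed under conjugation, in which $e_i$ is a generalized eigenvector for $\mu_i$. Let $e_i^*$ be the coordinate functionals composed with $P_E$. Set
\[
\xi_i=\Pi_{\mu_i}e_i^*,\qquad\xi=\sum_i\xi_ie_i .
\]
Then $\xi$ is real and $D\xi_i(0)=e_i^*$, so $D\xi(0)=P_E$. In particular, $\xi(U)$ contains a neighborhood of the origin in $E$, and the monomials $\xi^a$ are linearly independent.

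Each $K^t\xi_i$ is $\mu_i^t$ times a polynomial in $t$ with coefficients in $\cX$. Since $K$ is multiplicative, $K^t\xi^a$ is $(\mu^a)^t$ times a polynomial in $t$. Therefore $\xi^a$ is a generalized eigenfunction with eigenvalue $\mu^a$. By \eqref{eq:split}, the $n$ functions $\xi^a$, $a\in S$, form a basis of $\cV$.

\emph{Step 3: The model.} The operator $K$ is invertible on $\cV$. For every $t\in\mathbb Z$, we can therefore write $K^t\xi=R_t(\xi)$ with a real polynomial $R_t$ of degree at most $k$. With $R=R_1$, we have $R_t=R^t$ and $R_{-t}\circ R^t=\mathrm{id}$ for $t\ge0$. Hence $R_{-t}$ is the inverse of $R^t$ near the origin, and so everywhere, both maps being polynomial. The coefficient bounds in (b) hold because $\xi_i$ is a generalized eigenfunction with $\rho_d\le|\mu_i|\le\rho_1$. If the $\mu^a$, $a\in S$, are distinct, then each $\xi_i$ is an eigenfunction and $R$ is linear. It is also linear if $k=1$.

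Define $g$ by $\Pi\phi=g(\xi)$, and let $v(\xi)$ be a real basis of $\cV$. Now (a), (c) and (d) follow from \eqref{eq:split}, since
\[
\phi\circ f^t-g(R^t\xi)=K^t(I-\Pi)\phi .
\]
For the surjectivity in (c), take $\phi$ to be the Taylor polynomial of degree $k$ of $Wv(\xi)$, with $W$ prescribed.

Finally, shrink $U$ so that $D\xi(x)|_E$ is invertible on $U$. Then $\xi$ is a local diffeomorphism on each translate of $E$, which gives (e). If $f$ is linear, then $\xi=P_E$, and no shrinking is needed.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $\cP$ be the span of the monomials in $\psi$. Let $\cQ$ be the space of real polynomials on $E$ of degree at most $k^2$ that vanish at the origin, with a fixed Euclidean norm $\|\cdot\|$.

We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}: if $P$ is a polynomial of degree at most $b$ on $\R^l$, $V$ is a convex body, and $V'\subset V$ has positive measure, then
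\begin{equation}\label{eq:remez}
\sup_V|P|\le\big(4l\,|V|/|V'|\big)^b\sup_{V'}|P| .
\end{equation}

\begin{lem}\label{lem:norming}
Assume (A4), and let $\cH_1,\cH_2,\dots$ be any sequence of $N$-dimensional subspaces of $\cQ$. There is an integer $b$ such that, for Lebesgue-almost every $(u^1,\dots,u^m)\in E^m$ and all large $t$,
\[
\sum_{j=1}^m\sum_{s=0}^{w-1}q(R^su^j)^2\ge c\,t^{-2b}\|q\|^2\qquad\text{for all }q\in\cH_t .
\]
\end{lem}

\begin{proof}
For orthonormal $q_1,\dots,q_N\in\cQ$, consider the Gram determinant
\[
\Gamma(u^1,\dots,u^m)=\det\Big[\sum_{j,s}q_i(R^su^j)\,q_{i'}(R^su^j)\Big]_{i,i'} .
\]
It is a polynomial whose degree has a bound $b$ independent of the $q_i$. We claim that $\Gamma\not\equiv0$. If $m\ge N$, this holds because $N$ linearly independent functions have an invertible evaluation matrix at some $N$ points.

In the second case of (A4), $R=A_E$ is diagonal in complex coordinates. Take any subspace of $\cQ$ of dimension $l\le w$. Its complexification has a basis $h_1,\dots,h_l$ with distinct lexicographically leading terms $u^{a^{(1)}},\dots,u^{a^{(l)}}$. In $\det[h_i(R^su)]_{1\le i\le l,\,0\le s<l}$, the coefficient of $u^{a^{(1)}+\dots+a^{(l)}}$ is the Vandermonde determinant of the distinct numbers $\mu^{a^{(i)}}$. This polynomial is therefore nonzero at some real $u$. It follows that, on any subspace $\cH\subset\cQ$, vanishing at $u,Ru,\dots,R^{w-1}u$ imposes $\min(w,\dim\cH)$ independent conditions for a suitable $u$. We choose $u^1,\dots,u^m$ successively in this way, each time passing to the remaining kernel. Since $mw\ge N$, the final kernel is zero. This proves the claim.

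Fix a ball $V\subset E^m$. The set of orthonormal $N$-tuples is compact, so $\sup_V|\Gamma|$ has a positive lower bound independent of the $q_i$. Let $\Gamma_t$ correspond to an orthonormal basis of $\cH_t$. By \eqref{eq:remez}, the subset of $V$ on which $\Gamma_t\le t^{-2b}$ has measure $O(t^{-2})$. By the Borel--Cantelli lemma, almost every point of $V$ satisfies $\Gamma_t>t^{-2b}$ for all large $t$. The entries of the Gram matrix are bounded, so its least eigenvalue is then at least $c\,t^{-2b}$. Exhausting $E^m$ by balls completes the proof.
\end{proof}

\emph{Step 1: Coordinates that follow the data.} By (A3), $g$ has an analytic local inverse $g^{-1}$ at the origin. For large $t$, set
\[
g_t=g\circ R^t,\qquad u^j_t=R^{-t}\big(g^{-1}(y^j_t)\big).
\]
Lemma \ref{lem:model}(d) gives $g^{-1}(y^j_t)=R^t\xi(x^j)+O(\vartheta^t)$. By Lemma \ref{lem:model}(b), the map $R^{-t}$ has Lipschitz constant $O(\varrho^{-t})$ on the unit ball. Consequently,
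\begin{equation}\label{eq:u}
u^j_t=\xi(x^j)+O\big((\vartheta/\varrho)^t\big),\qquad y^j_{t+s}=g_t(R^su^j_{t+s}),\quad0\le s\le w .
\end{equation}

\emph{Step 2: The data control the dictionary.} For $p\in\cP$, define
\[
\|p\|_t=\|p\circ g_t\|,\qquad|p|_t^2=\sum_{j=1}^m\sum_{s=0}^{w-1}p(y^j_{t+s})^2 .
\]
Since $g_t$ is a local diffeomorphism of degree at most $k$, the space $\cH_t=\{p\circ g_t:p\in\cP\}$ is an $N$-dimensional subspace of $\cQ$. It does not depend on the initial conditions. By Lemma \ref{lem:model}(e), for almost all initial conditions the points $\xi(x^j)$ satisfy the conclusion of Lemma \ref{lem:norming}. We fix such initial conditions.

By \eqref{eq:u},
\[
p(y^j_{t+s})=(p\circ g_t)(R^s\xi(x^j))+O\big((\vartheta/\varrho)^t\|p\|_t\big),
\]
uniformly in $p$. The error is exponentially small, while the loss in Lemma \ref{lem:norming} is polynomial. Hence, for large $t$,
\begin{equation}\label{eq:norms}
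\|p\|_t\le Ct^b|p|_t,\qquad|p|_{t+1}\le C\|p\|_t .
\end{equation}
In particular, $\Psi_t$ has rank $N$. Moreover, $D(p\circ g_t)(0)=Dp(0)LA_E^t$ and $\|A_E^{-t}\|\le C\varrho^{-t}$. This gives the key inequality
\begin{equation}\label{eq:markov}
|Dp(0)|\le Ct^b\varrho^{-t}\,|p|_t,\qquad p\in\cP .
\end{equation}

\emph{Step 3: Proof of (i).} Define a linear operator $\cK_t$ on $\cP$ by $\cK_t\psi=\cE_t\psi$, componentwise. It has the same eigenvalues as $\cE_t$. The values of $\cK_tp$ at the points $y^j_{t+s}$ are the orthogonal projection of the values $p(y^j_{t+s+1})$ onto the row space of $\Psi_t$. Hence
\begin{equation}\label{eq:proj}
|\cK_tp-\tilde p|_t^2\le\sum_{j,s}\big(p(y^j_{t+s+1})-\tilde p(y^j_{t+s})\big)^2\qquad\text{for all }p,\tilde p\in\cP .
\end{equation}

Let $G\in\cP^d$ be the Taylor polynomial of degree $k$ of $g\circ R\circ g^{-1}$, so that $DG(0)=M$. Since $\rho_1^{k+1}\le\theta$, we have $|y^j_t|^{k+1}=O(\vartheta^t)$. Lemma \ref{lem:model}(d) then gives
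\begin{equation}\label{eq:G}
y^j_{t+1}=G(y^j_t)+O(\vartheta^t).
\end{equation}
Apply \eqref{eq:proj} with $p(y)=y_i$ and $\tilde p=G_i$ to obtain $|\cK_ty_i-G_i|_t=O(\vartheta^t)$. The derivative of $\cK_ty_i-G_i$ at the origin is the $i$th row of $B_t-M$. By \eqref{eq:markov},
\[
|B_t-M|\le Ct^b(\vartheta/\varrho)^t .
\]
The exceptional set does not depend on $\vartheta$ or $\varrho$. Letting $\vartheta\downarrow\theta$ and $\varrho\uparrow\rho_d$ proves \eqref{eq:rate}.

\emph{Step 4: Proof of (ii).} Choose $\vartheta<\varrho_*<\min_{a\in S}|\mu^a|$, and let $\pi\in\cP^n$ be the Taylor polynomial of degree $k$ of $v\circ g^{-1}$. By Lemma \ref{lem:model}(b),(c),
\[
\pi(g_t(u))=J^tv(u)+O(\vartheta^t),
\]
uniformly for $u$ in bounded sets. The components of $v$ are independent, and $\|J^{-t}\|\le C\varrho_*^{-t}$. Thus $\|\zeta\cdot\pi\|_t\ge c\varrho_*^t|\zeta|$ for $\zeta\in\R^n$ and large $t$, and \eqref{eq:norms} yields
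\[
|\zeta\cdot\pi|_t\ge c\,t^{-b}\varrho_*^t|\zeta| .
\]
Lemma \ref{lem:model}(d) also gives $\pi(y^j_{t+1})=J\pi(y^j_t)+O(\vartheta^t)$. By \eqref{eq:proj},
\[
|\cK_t(\zeta\cdot\pi)-\zeta\cdot J\pi|_t\le C\vartheta^t|\zeta| .
\]

Equip $\cP$ with the Euclidean norm $|\cdot|_t$. Let $\cK'_t$ act as $\zeta\cdot\pi\mapsto\zeta\cdot J\pi$ on the span of the components of $\pi$, and as $\cK_t$ on its orthogonal complement. The spectrum of $\cK_t'$ contains that of $J$, with multiplicities. In operator norm,
\[
\|\cK_t-\cK_t'\|\le Ct^b(\vartheta/\varrho_*)^t,\qquad\|\cK_t\|\le Ct^b,
\]
where the second bound follows from \eqref{eq:norms} and from \eqref{eq:proj} with $\tilde p=0$. By \cite{BEK}, the eigenvalues of any two $N\times N$ matrices $K_1,K_2$ can be paired so that paired eigenvalues differ by at most
\[
4(\|K_1\|+\|K_2\|)^{1-1/N}\|K_1-K_2\|^{1/N}.
\]
For $\cK_t$ and $\cK_t'$, this bound decays exponentially, which proves (ii). \qed

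\begin{rem}
For $k=1$, we have $\cH_t=\cQ$ for all $t$. Theorem \ref{thm:main} then holds for \emph{every} choice of initial conditions for which the vectors $A_E^s\xi(x^j)$, $0\le s<w$, span $E$.
\end{rem}

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

Write $\R^d=E'\oplus E''$, where $E''$ is the spectral subspace of $A_0$ for the eigenvalues of modulus $\rho_d$, and $E'$ is the complementary spectral subspace. Let $X=X'+X''$ be the $d\times m$ matrix of initial conditions, split accordingly, and let $Y_t=[y^j_t]_j$.

\emph{Step 1: Observables that add a prescribed signal.} Let $\ell$ be a left eigenvector of $A_0$ for $\mu_1$. It maps $\R^d$ onto $\mathbb K$, where $\mathbb K=\R$ if $\mu_1$ is real and $\mathbb K=\mathbb C$ otherwise. We have $\ell A_\tau=\mu(\tau)\ell$, where $\mu(\tau)=\mu_1$ if $\rho_d<\rho_1$ and $\mu(\tau)=e^\tau\mu_1$ if $\rho_d=\rho_1$. Fix $\bar\rho\in(\rho_1,1)$. After decreasing $\tau_0$ if necessary, $\rho_1\le|\mu(\tau)|\le\bar\rho$ holds for all values of $\tau$ used below.

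Choose smooth functions $\chi_1,\dots,\chi_m$ with disjoint compact supports in $\{z\in\mathbb K:\bar\rho<|z|<1\}$, such that $\chi_j=1$ on a nonempty open set $O_j$. Let $\Omega$ be a bounded, nonempty, open set of matrices $X$ with $\ell(x^j)\in O_j$ for all $j$.

Given $d\times m$ matrices $\Xi_t=O(\rho_1^{rt})$ with columns $\Xi_t^j$, define
\[
h(z)=\sum_{t\ge0}\sum_{j=1}^m\chi_j\big(\mu(\tau)^{-t}z\big)\,\Xi_t^j,\qquad\phi(x)=x+h(\ell(x)).
\]
The summands have disjoint supports, so $|D^ih(z)|\le C|z|^{r-i}$ for $z\ne0$ and $0\le i\le k+1$. Therefore $h$ is $C^k$, with vanishing $k$-jet at the origin. Moreover, $D^kh$ is $\alpha$-H\"older continuous: use the bound on $D^{k+1}h$ when $|z-z'|\le|z|/2$, and the bound on $D^kh$ otherwise. Hence $\phi\in C^{k,\alpha}$ and $D\phi(0)=I$. For the system $x\mapsto A_\tau x$ and every $X\in\Omega$, the data are
\begin{equation}\label{eq:signal}
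Y_t=A_\tau^tX+\Xi_t .
\end{equation}

\emph{Step 2: Proof of (i).} Here $\rho_d\le\rho_1^r$ and $\tau<0$. For matrices $H,H'$ with columns in $E''$, the sequence
\[
\Xi_t=A_0^tH+A_\tau^tH'
\]
is $O(\rho_d^t)$ and hence admissible in Step 1. By \eqref{eq:signal}, the system $A_0$ with parameters $(X,H,H')$ produces exactly the same data as the system $A_\tau$ with parameters $(X,H+X'',H'-X'')$.

Suppose that, for both systems and all $H,H'$, the estimator gives the correct limiting determinant for almost every $X\in\Omega$. By Fubini's theorem, it does so for almost all triples $(X,H,H')$. The above change of parameters preserves Lebesgue measure. Hence there is a data sequence for which $\det\cR_T$ converges to both $\det A_0$ and $\det A_\tau$. These numbers differ, which is a contradiction.

\emph{Step 3: Proof of (ii).} We use Le Cam's two-point method (see \cite{Tsy}). Let $Z_0,Z_1,\dots$ be independent and uniformly distributed on $[-1,1]^{d\times m}$. Let $X$ be uniform on $\Omega$ and independent of them. Every realization of
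\begin{equation}\label{eq:noise}
Y_t=A_\tau^tX+\theta^tZ_t,\qquad0\le\tau\le\tau_0,
\end{equation}
comes from an admissible system with $M=A_\tau$, in which $X$ is the $E$-component of the initial conditions:
\begin{itemize}
\item If $\theta=\rho_1^r$, use Step 1 with $\Xi_t=\theta^tZ_t$, and append an unobserved coordinate with eigenvalue $\rho_F$.
\item If $\theta=\rho_F>\rho_1^r$, take $F=\ell^\infty(\mathbb N_0;\R^d)$, and let $A|_F$ be $\rho_F$ times the left shift. Let $\phi$ be the sum of the $E$-component and the zeroth entry of the $F$-component. The $F$-component of $x^j$ is the sequence of $j$th columns of the $Z_t$.
\end{itemize}

Suppose that (ii) is false. By Fubini's theorem, for every $\tau\in[0,\tau_0]$ we then have
\[
\limsup_{T\to\infty}|\cR_T-A_\tau|^{1/T}\le\eta
\]
almost surely under \eqref{eq:noise}. Decrease $\tau_0$ and choose $\eta_1$ so that $\eta<\eta_1<\theta/(e^{\tau_0}\rho_d)$. Put $\delta_T=\eta_1^T$, and choose $c>0$ with $|A_\tau-A_{\tau'}|\ge2c|\tau-\tau'|$ on $[0,\tau_0]$. Then
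\[
p_T(\tau):=\Pr\nolimits_\tau\big(|\cR_T-A_\tau|<c\,\delta_T\big)\longrightarrow1\qquad\text{for every }\tau\in[0,\tau_0].
\]

Translating the uniform distribution on $[-1,1]^{d\times m}$ changes it in total variation by at most the $\ell^1$ norm of the translation. For $\tau,\tau+\delta_T\in[0,\tau_0]$, the laws of $(Y_0,\dots,Y_T)$ under these two parameters therefore differ by at most
\[
C\sum_{t\le T}\theta^{-t}\big|A_{\tau+\delta_T}^t-A_\tau^t\big|\le C\,\delta_T\,T^2\big(e^{\tau_0}\rho_d/\theta\big)^T\longrightarrow0,
\]
uniformly in $\tau$. The events defining $p_T(\tau)$ and $p_T(\tau+\delta_T)$ are disjoint, so
\[
p_T(\tau)+p_T(\tau+\delta_T)\le1+o(1).
\]
Integrate over $0\le\tau\le\tau_0-\delta_T$ and let $T\to\infty$. Dominated convergence gives $2\tau_0\le\tau_0$, which is a contradiction. \qed

\section{Proof of Theorem \ref{thm:dmd}}\label{app:dmd}

Let the columns of $V\in\mathbb C^{n\times d}$ be a basis of a $J$-invariant subspace on which $J$ has the eigenvalues $\nu_1,\dots,\nu_d$. Our genericity condition on $\phi$ is
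\begin{equation}\label{eq:generic}
\det L\cdot\det(WV)\ne0 .
\end{equation}
By Lemma \ref{lem:model}(c), both factors are nonzero polynomials in the $k$-jet of $\phi$.

\emph{Proof of (i).} Because of the gap, we may choose $v=(v',v'')$ so that $J=\operatorname{diag}(J',J'')$ and $J'$ has the eigenvalues $\nu_1,\dots,\nu_d$. Write $W=(W',W'')$ accordingly. By \eqref{eq:generic}, $W'$ is invertible. The components of $v'$ are independent, so $\Xi=[v'(\xi(x^j))]_j$ has rank $d$ for almost all initial conditions. By Lemma \ref{lem:model}(c),(d),
\[
\Phi_t=W'J'^{\,t}\,\Xi+O\big((|\nu_{d+1}|+\epsilon)^t\big).
\]
Thus $\Phi_t$ has rank $d$ for large $t$, and $|\Phi_t^\dagger|\le C(|\nu_d|-\epsilon)^{-t}$. With $\cD_\infty=W'J'W'^{-1}$, the claim follows from
\[
\cD_t-\cD_\infty=(\Phi_{t+1}-\cD_\infty\Phi_t)\Phi_t^\dagger .
\]

\emph{Proof of (ii).} Choose an invertible matrix $\Sigma_t$ such that the components of $q_t=\Sigma_tg_t$ are orthonormal in $\cQ$. For $u=(u^1,\dots,u^m)\in E^m$, define
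\[
Q_t=[q_t(u^j)]_j,\qquad\hat Q_t=[q_t(Ru^j)]_j,\qquad P_t(u)=\det(\hat Q_tQ_t^{\mathrm T})-\det M\,\det(Q_tQ_t^{\mathrm T}).
\]
The polynomials $P_t$ have bounded degrees and bounded coefficients. By \eqref{eq:u}, which does not use (A4), we have $\Sigma_t\Phi_t=Q_t+o(1)$ and $\Sigma_t\Phi_{t+1}=\hat Q_t+o(1)$ at the point $u=(\xi(x^j))_j$.

If $\det\cD_t\to\det M\ne0$, then $\Phi_t$ eventually has rank $d$, and
\[
\det\cD_t=\frac{\det(\Phi_{t+1}\Phi_t^{\mathrm T})}{\det(\Phi_t\Phi_t^{\mathrm T})} .
\]
It follows that $P_t\to0$ at that point $u$, and so every accumulation point of the sequence $(P_t)$ vanishes there. By Lemma \ref{lem:model}(e), it suffices to show that this sequence has a nonzero accumulation point.

Suppose instead that the coefficients of $P_t$ tend to zero. Setting $u^j=0$ for $j>d$ reduces $P_t$ to
\[
\delta_t\,(\hat\delta_t-\det M\,\delta_t),\qquad\delta_t=\det[q_t(u^j)]_{j\le d},\quad\hat\delta_t=\det[q_t(Ru^j)]_{j\le d}.
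\]
By compactness, $\|\delta_t\|\ge c$, and $\|PP'\|\ge c\|P\|\|P'\|$ holds for polynomials $P,P'$ of bounded degree. Hence $\|\hat\delta_t-\det M\,\delta_t\|=o(\|\delta_t\|)$. Put $\Delta_t=\det[g_t(u^j)]_{j\le d}$. Dividing by $|\det\Sigma_t|$ gives $\|\Delta_{t+1}-\det M\,\Delta_t\|=o(\|\Delta_t\|)$, and therefore
\begin{equation}\label{eq:volume}
\|\Delta_t\|^{1/t}\to|\det M| .
\end{equation}

On the other hand, $\Delta_t=\det\big(WJ^t[v(u^1),\dots,v(u^d)]\big)$, and the vectors $v(u)$ span $\R^n$. Expanding the columns of $V$ in finitely many of these vectors and using multilinearity, we obtain
\[
C\|\Delta_t\|\ge|\det(WJ^tV)|=|\det(WV)|\,|\nu_1\cdots\nu_d|^t .
\]
Since $\sigma>2$, we have $\rho_1^2>\rho_d>\theta$, so $\mu_1^2$ occurs among the $\nu_i$ in addition to $\mu_1,\dots,\mu_d$. Consequently,
\[
|\nu_1\cdots\nu_d|\ge|\mu_1\cdots\mu_{d-1}|\,\rho_1^2>|\det M| ,
\]
which contradicts \eqref{eq:volume}. \qed

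\section{Proof of Theorem \ref{thm:ddl}}\label{app:ddl}

Let $G$ be as in \eqref{eq:G}. On homogeneous polynomial maps of degree $l$, the operator $h\mapsto h\circ M-Mh$ has the eigenvalues $\mu^a-\mu_i$ with $|a|=l$. These are nonzero for $2\le l\le k$. Solving degree by degree, we find $\gamma_*\in\cP^d$ with
\[
D\gamma_*(0)=I,\qquad\gamma_*(G(y))=M\gamma_*(y)+O(|y|^{k+1}).
\]
Let $\kappa_*$ be the Taylor polynomial of degree $k$ of $\gamma_*^{-1}$, and let $\Lambda$ be any bound for the coefficients of $\gamma_*$ and $\kappa_*$. By \eqref{eq:G}, the cost \eqref{eq:ddl} of $(\gamma_*,\kappa_*,M)$ is $O(\vartheta^{2t})$. The same is then true for any minimizer $(\gamma,\kappa,B)$ at time $t$.

Let $\tilde G$ be the truncation of $\gamma\circ G$ at degree $k$. Since the coefficients of $\gamma$ are bounded uniformly in $t$, \eqref{eq:G} gives
\[
\gamma(y^j_{t+s+1})=\tilde G(y^j_{t+s})+O(\vartheta^t).
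\]
Each component $p$ of $\tilde G-B\gamma\in\cP^d$ therefore satisfies $|p|_t=O(\vartheta^t)$. The derivative of $\tilde G-B\gamma$ at the origin is $M-B$. Inequality \eqref{eq:markov} now gives $|B-M|\le Ct^b(\vartheta/\varrho)^t$, and letting $\vartheta\downarrow\theta$ and $\varrho\uparrow\rho_d$ completes the proof. \qed

\end{document}
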